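\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}
\newcommand{\M}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\Tdet}{T_{\mathrm{det}}}
\newcommand{\Tsym}{T_{\mathrm{sym}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact Waring rank and tensor rank of the $3\times 3$ determinant\\ and of symmetrized $3\times 3$ matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

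\maketitle

\begin{abstract}
The cubic forms $\det X$ and $\tr X^3$ on complex $3\times 3$ matrices both have Waring rank $18$, and both have rank $18$ as $9\times 9\times 9$ tensors.
In particular, computing $XY+YX$ takes exactly $18$ bilinear multiplications.
The tensor rank lower bound holds over every field for the first form, and in every characteristic other than $2$ for the second.
\end{abstract}

\section{Introduction}
Let $V=\F^{3\times 3}$. A decomposition of length $r$ of a trilinear form $T$ on $V$ is a family of linear forms $\alpha_{i,t}:V\to\F$, for $1\le i\le 3$ and $1\le t\le r$, satisfying
\[T(x,y,z)=\sum_t \alpha_{1,t}(x)\,\alpha_{2,t}(y)\,\alpha_{3,t}(z).\]

The tensor rank $R(T)$ is the least length of a decomposition.
The Waring rank of a complex cubic form is the least number of cubes of linear forms that add up to it. It is at least the tensor rank of the associated symmetric trilinear form.

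We study two symmetric forms $T(x,y,z)=\tr((x\circ y)z)$, given by the products
\[\Tdet:\ x\circ y=\adj(x+y)-\adj(x)-\adj(y);\qquad\qquad \Tsym:\ x\circ y=xy+yx.\]
They satisfy $\Tdet(x,x,x)=6\det x$ and $\Tsym(x,x,x)=2\tr x^3$.
Note that $\Tdet$ is not the $3\times3\times3$ tensor obtained by viewing the determinant as a function of three rows. It is the Kronecker square of that tensor.

Shitov \cite{shitov} and Yang \cite{yang} recently bounded the rank of thin matrix multiplication by normalizing a decomposition at generic rank-1 matrices.
We combine this normalization with a study of zero divisors at all matrices at once, and obtain the following.

\begin{theorem}
\label{thm-det}
Over every field, $R(\Tdet)\ge 18$, with equality if the field contains a primitive cube root of unity.
Over $\C$, the $3\times 3$ determinant has Waring rank $18$.
\end{theorem}

\begin{theorem}
\label{thm-sym}
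Over every field of characteristic $\ne 2$, $R(\Tsym)\ge 18$.
Over $\C$, equality holds and $\tr X^3$ has Waring rank $18$.
\end{theorem}

The Waring rank of the $3\times 3$ determinant has long been a test case for lower bound methods.
Landsberg and Teitler \cite{lt} placed it between $14$ and $24$.
The upper bound was lowered to $20$ by Derksen \cite{derksen}, and to $18$ by Conner, Gesmundo, Landsberg and Ventura \cite{cglv}.
The lower bound was raised to $15$ by Boij and Teitler \cite{bt}, and to $17$ by Conner, Harper and Landsberg \cite{chl}.
To our knowledge, both the Waring rank and the tensor rank had since remained undecided between $17$ and $18$.
The border rank is exactly $17$ \cite{cglv,chl}, so no border rank argument can close this gap.
The corresponding question for the permanent was answered by Shitov \cite{shitov-per}.

Symmetrized matrix multiplication was introduced by Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani \cite{chilo}, who showed that the Waring ranks of $\tr X^3$ on $n\times n$ matrices determine the exponent of matrix multiplication.
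For $n=3$ they found a decomposition of length $18$ numerically, and Conner \cite{conner} gave an exact one.
The best earlier lower bound we know of is $14$ \cite{chilo}.

\section{Previous work}
We first record the upper bounds.
If $\omega$ is a primitive cube root of unity and $X_{ij}$ are the coordinate functions on $V$, then
\[3\,\Tdet=\sum_{\sigma\in \mathfrak{S}_3}\sgn(\sigma)\sum_{j=0}^{2}\left(X_{1\sigma(1)}+\omega^jX_{2\sigma(2)}+\omega^{2j}X_{3\sigma(3)}\right)^{\otimes 3}.\]
This form of the identity is from \cite{jt}.
The sum over $j$ leaves only the cubes $X_{i\sigma(i)}^{\otimes 3}$ and the products of all three variables, and the cubes cancel in the sum over $\sigma$.
For the second form we use Conner's theorem \cite{conner} that $\tr X^3$ is a sum of $18$ cubes of linear forms on $\C^{3\times 3}$.

It remains to prove the two tensor rank lower bounds.
Extending the field cannot increase rank, so from now on $\F$ is algebraically closed.
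We write $e_{ij}$ for the matrix units and $\ang{\cdots}$ for linear span.

We next recall how the argument of \cite{shitov,yang} begins, in our setting. Given a decomposition, let
\begin{itemize}
    \item $\A_i(x)=(\alpha_{i,t}(x))_t\in\F^r$ and $D_i(x)=\diag(\A_i(x))$;
    \item $W(w)=\sum_t w_tC_t$ for $w\in\F^r$, where $C_t\in V$ is defined by $\tr(C_tz)=\alpha_{3,t}(z)$;
    \item $\Ann(x)=\{y\in V: x\circ y=0\}$ and $k(x)=\dim\Ann(x)$;
    \item $\Ann(Q)=\bigcap_{x\in Q}\Ann(x)$ for a subspace $Q\subseteq V$.
\end{itemize}
Then
\[x\circ y=WD_1(x)\A_2(y).\]
For both tensors the products $x\circ y$ span $V$, so $\dim\ker W=r-9$ and each $\A_i$ is injective.

Discard any zero terms. Since the rank-1 matrices form an irreducible variety that spans $V$, a generic rank-1 matrix $x$ makes $D_1(x)$ invertible.
Then $D_1(x)\A_2$ embeds $\Ann(x)$ into $\ker W$, and $r\ge 9+k(x)$.
For $\Tdet$ this gives $r\ge 14$, the value obtained for Waring rank by a similar genericity argument in \cite{dt}.

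\begin{remark}
Two further ideas appear in \cite{shitov,yang}.
Shitov multiplies relations by commuting diagonal matrices and then cancels the invertible one. We use this in Lemma \ref{meet}.
Yang's strong normalization arranges that $D_1(x)\A_2(y)\ne 0$ for all nonzero $y$ and all nonzero $x$ in one linear space of rank-1 matrices. This absence of zero divisors then forces subspaces of $\ker W$ to expand. Lemma \ref{hopf} resembles this step.
\end{remark}

\section{Global normalization}
Zero divisors are described by supports. For $x\in V$, a subspace $Q\subseteq V$, and $i\ne j$, define
\begin{itemize}
    \item $S_i(x)=\{t:\alpha_{i,t}(x)\ne 0\}$ and $S_i(Q)=\bigcup_{x\in Q}S_i(x)$;
    \item $N_{ij}(x)=\{y\in V: S_j(y)\cap S_i(x)=\emptyset\}$, the kernel of $D_i(x)\A_j$;
    \item $d(x)=\max_{i\ne j}\dim N_{ij}(x)$.
\end{itemize}
Since $T$ is symmetric, $N_{ij}(x)\subseteq\Ann(x)$, so $d(x)\le k(x)$.

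Our expansion step is the following. It is the classical argument for Hopf's bound \cite{hopf} over an algebraically closed field. For sums of cubes and pairs with $x=y$, it is essentially the argument of \cite{lt}.

\begin{lemma}
\label{hopf}
Let $Z\subseteq\PP(V)\times\PP(V)$ be a closed subvariety on which $x\circ y=0$.
If $r\le 9+\dim Z$, then some point of $Z$ satisfies $S_1(x)\cap S_2(y)=\emptyset$.
\end{lemma}
\begin{proof}
On $Z$, the vector $D_1(x)\A_2(y)$ lies in $\ker W$. Its vanishing is therefore expressed by $r-9$ bilinear equations.
These are hyperplane sections in the Segre embedding, and there are at most $\dim Z$ of them, so they have a common zero on $Z$.
\end{proof}

Each of our tensors has such a variety of dimension $8$.
We have no control over which point the lemma returns, so a generic change of basis does not help.
Instead, we show that disjoint supports are too large to fit into a short decomposition.
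The tool is Sylvester's rank inequality, which is the embedding of Section 2 applied to the terms on which $D_i(x)$ is invertible.

\begin{lemma}
\label{support}
For $\{i,j,l\}=\{1,2,3\}$,
\[|S_i(x)|\ge 9+k(x)-\dim N_{ij}(x)-\dim N_{il}(x).\]
If equality holds, then every $w\in\F^r$ that is supported on $S_i(x)$ and satisfies $\sum_t w_t\alpha_{l,t}=0$ has the form $D_i(x)\A_j(y)$ with $y\in\Ann(x)$.
\end{lemma}
\begin{proof}
The forms $\alpha_{l,t}$ with $t\in S_i(x)$ have common kernel $N_{il}(x)$.
Hence the vectors $w$ in the statement form a space of dimension $|S_i(x)|-9+\dim N_{il}(x)$.
The map $D_i(x)\A_j$ sends $\Ann(x)$ into this space, with kernel $N_{ij}(x)$.
\end{proof}

\begin{corollary}
\label{bounds}
Let $x\in V$, and let $Q\subseteq V$ be a subspace.
\begin{enumerate}[(a)]
    \item $|S_i(x)|\ge 9+k(x)-2d(x)\ge 9-k(x)$.
    \item If $Q$ is spanned by an irreducible variety on which $k\ge k_0$, then $|S_i(Q)|\ge 9+k_0-2\dim\Ann(Q)$.
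    \item If $\PP(Q)$ contains a closed subvariety of dimension $m$ on which $|S_i|\ge s\ge 1$, then $|S_i(Q)|\ge s+m$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is immediate.
For (b), a generic point $x$ of the variety has $S_i(x)=S_i(Q)$, so $N_{ij}(x)$ and $N_{il}(x)$ lie in $\Ann(Q)$.
For (c) with $m>0$, pick $t\in S_i(Q)$, pass to $Q\cap\ker\alpha_{i,t}$, and use induction on $m$.
\end{proof}

Lemma \ref{support} uses the decomposition only at the one value $x$ of the $i$-th argument.
So the bound $9-k(x)$ and part (b) also apply to decompositions of $T$ with that argument restricted to a subspace containing $x$ or $Q$, respectively.

Let $R(P,Q)$ be the rank of $T$ restricted to $P\times Q\times V$.
The order of the three arguments is irrelevant, and $R(P,Q)\ge\dim\ang{P\circ Q}$.
We use two standard forms of the substitution method \cite{bcs}.
\begin{itemize}
    \item[(S1)] Restricting an argument to the kernel of one of its linear forms removes a term.
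    \item[(S2)] Suppose a trilinear form vanishes whenever its third argument lies in a subspace $N$, and the third linear forms of a decomposition have no common zero in $N\setminus\{0\}$. Then the length exceeds the rank by at least $\dim N$.
\end{itemize}
For (S2), choose $\dim N$ of these forms that are independent on $N$, and project along $N$ onto their common kernel.

\section{New lower bounds}
Fix a decomposition with $r\le 17$. For each tensor, we bound $d(x)$ for all $x\ne 0$ and then contradict Lemma \ref{hopf}.
We freely permute the three arguments and apply symmetries of $T$.
By the definition of $N_{ij}$,
\begin{equation}
\label{budget}
|S_i(x)|+|S_j(N_{ij}(x))|\le 17.
\end{equation}

\subsection{$\det X$}
Up to a scalar, $\Tdet$ is preserved by invertible row and column operations and by transposition.
The space $\Ann(x)$ is the kernel of the Hessian of $\det$ at $x$, which gives the following.
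\begin{itemize}
    \item If $x$ has rank 3, then $k(x)\le 1$, because $I\circ y=\tr(y)I-y$.
    \item If $x$ has rank 2, then $k(x)=3$. When $x$ lies in the upper left $2\times2$ block, $\Ann(x)$ is the orthogonal complement of $x$ in that block under the polarized $2\times 2$ determinant.
    \item If $x$ has rank 1, then $k(x)=5$. The space $\Ann(e_{ij})$ consists of the matrices supported on row $i$ and column $j$.
\end{itemize}
Put $e=e_{11}$, and write the elements of $\Ann(e)$ as
\[q=\M{*&u(q)^\intercal\\ v(q)&0},\qquad u(q),v(q)\in\F^2.\]
They all have rank at most 2, with equality exactly when $u(q)$ and $v(q)$ are both nonzero.

\begin{lemma}
\label{det-ten}
Let $Q\subseteq\Ann(e)$ contain a matrix $q$ of rank 2.
If $u(Q)=\F^2$, or if $e\in Q$ and $\dim Q\ge 3$, then $R(Q,V)\ge 10$.
\end{lemma}
\begin{proof}
By Corollary \ref{bounds}(b) with $k_0=3$, it is enough to show that $\Ann(Q)=\ang{e}$.
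Row and column operations that preserve $e$ and the hypotheses bring $q$ to $e_{12}+e_{21}$.
Then $\Ann(q)=\ang{e,\ e_{22},\ e_{12}-e_{21}}$.

If $\Ann(Q)\ne\ang{e}$, it contains a nonzero matrix $y=be_{22}+c(e_{12}-e_{21})$.
Whether or not $c=0$, every matrix in $\Ann(y)$ has a zero at $(1,3)$, so $u(Q)\ne\F^2$.
If $e\in Q$, then $b=0$, and $Q\subseteq\Ann(e)\cap\Ann(y)=\ang{e,q}$.
Thus neither hypothesis holds.
\end{proof}

\begin{lemma}
\label{det-large}
Let $Q\subseteq \Ann(e)$ have dimension $m$. If $m\ge 4$, or if $m=3$ and $e\notin Q$, then $R(Q,V)\ge m+8$.
\end{lemma}
\begin{proof}
Take a shortest decomposition, with linear forms $\phi_t$ on $Q$. These forms are nonzero and span $Q^*$.
If $e\in Q$, apply (S1) to a form that is nonzero at $e$. This reduces the claim to the case $e\notin Q$ and $m\in\{3,4\}$.
Now $(u,v)$ is injective on $Q$, so after transposing we may assume $u(Q)=\F^2$.

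Call a nonzero $q\in Q$ \textit{extreme} if $m-1$ independent forms $\phi_t$ vanish on it.
Every basis of $Q^*$ chosen from the $\phi_t$ has a dual basis of extreme vectors, and up to scale every extreme vector occurs in such a dual basis.
In particular, $Q$ and each $\ker\phi_t$ are spanned by extreme vectors.

Suppose some extreme $q$ has rank 2. A dual basis containing $q$ also contains some $q'$ with $u(q')\notin\ang{u(q)}$.
At least $m-2$ forms vanish on $\ang{q,q'}$, and by Lemma \ref{det-ten} at least $10$ do not. This gives $m+8$ terms.

Otherwise, every extreme vector lies in $Q_1=Q\cap\ker v$ or in $Q_2=Q\cap\ker u$.
Then $Q=Q_1\oplus Q_2$, and each hyperplane $\ker\phi_t$ is the sum of its intersections with $Q_1$ and $Q_2$.
So each $\phi_t$ vanishes on $Q_1$ or on $Q_2$, and these two spaces have disjoint supports.

The space $Q_1$ is a 2-dimensional subspace of the first row, and $\Ann(Q_1)$ is the first row. Its support therefore has size at least $9+5-6=8$.
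The space $Q_2$ is nonzero, so its support has size at least $4$.
The total is at least $12\ge m+8$.
\end{proof}

\begin{lemma}
\label{det-normal}
Every $x\ne 0$ has $d(x)\le 2$.
\end{lemma}
\begin{proof}
Choose $x\ne 0$ with $d=d(x)$ maximal, and suppose $d\ge 3$. We may assume that $Q=N_{12}(x)$ has dimension $d$.

If $x$ has rank 2, take $x=e_{11}+e_{22}$. Then $Q=\Ann(x)$ is the space of traceless matrices in the upper left block.
It is spanned by an irreducible conic of rank-1 matrices, and $\Ann(Q)=\ang{x}$.
Corollary \ref{bounds} gives $|S_1(x)|\ge 6$ and $|S_2(Q)|\ge 12$, contradicting Eq.~\ref{budget}.

So we may take $x=e$, and $|S_1(e)|\ge 14-2d$.
\begin{itemize}
    \item Let $d=3$. It suffices to show $|S_2(Q)|\ge 10$.
    If $e\notin Q$, use Lemma \ref{det-large}.
    If $e\in Q$ and $Q$ contains a matrix of rank 2, use Lemma \ref{det-ten}.
    Otherwise every nonzero $q\in Q$ has rank 1, so $|S_2(q)|\ge 8$ by maximality of $d$, and Corollary \ref{bounds}(c) applies.

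    \item Let $d=4$. Then $|S_1(e)|\ge 6$, and $|S_2(Q)|\ge 12$ by Lemma \ref{det-large}. This contradicts Eq.~\ref{budget}.

    \item Let $d=5$. Lemma \ref{det-large} gives $R(Q,V)\ge 13$, so $|S_1(e)|=4$.
    By Lemma \ref{support}, $N_{13}(e)=\Ann(e)$, which contains $e$.
    Hence some term outside $S_1(e)$ has $\alpha_{3,t}(e)\ne0$.
    The terms outside $S_1(e)$ decompose $T$ on $V\times Q\times V$, and this restriction vanishes when the third argument is $e$.
    By (S2) there are at least $14$ of them, so $r\ge 18$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
The pairs with $x$ of rank 1 and $y\in\Ann(x)$ form a $\PP^4$-bundle over $\PP^2\times\PP^2$, which has dimension $8$.
By Lemma \ref{hopf}, one such pair has $S_1(x)\cap S_2(y)=\emptyset$.
Since $k(x)=5$ and $k(y)\ge 3$, Lemma \ref{det-normal} and Corollary \ref{bounds}(a) give
\[r\ge |S_1(x)|+|S_2(y)|\ge 10+8,\]
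contradicting $r\le 17$.
\end{proof}

\subsection{$\tr X^3$}
Now $x\circ y=xy+yx$, and the characteristic is not 2. The symmetries are conjugation and transposition.
Call a matrix \textit{null} if it is nonzero and its square is zero. Put
\[a=e_{13},\qquad h=\diag(1,0,-1),\qquad g=\diag(1,-1,1),\qquad n=e_{12}+e_{23}.\]

If $x$ has Jordan blocks of sizes $m_i$ with eigenvalues $\theta_i$, then $k(x)$ is the sum of $\min(m_i,m_j)$ over the ordered pairs with $\theta_i+\theta_j=0$.
Up to conjugation and scaling, the nonzero matrices with $k\ge 2$ are therefore the following.
\[
\begin{array}{c|c|c}
k(x)&x&\Ann(x)\\\hline
5&a&\ang{a,\ h,\ e_{22},\ e_{12},\ e_{23}}\\
4&e_{33}&\ang{e_{11},\ e_{12},\ e_{21},\ e_{22}}\\
4&\diag(1,1,-1)&\ang{e_{13},\ e_{23},\ e_{31},\ e_{32}}\\
3&h&\ang{a,\ e_{22},\ e_{31}}\\
3&n&\ang{a,\ g,\ e_{12}-e_{23}}\\
2&\diag(1,-1,c),\ c\ne 0,\pm1&\ang{e_{12},\ e_{21}}\\
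2&\diag(1,1,-1)+e_{12}&\ang{e_{13},\ e_{32}}\\
2&e_{33}+e_{12}&\ang{e_{12},\ e_{11}-e_{22}}
\end{array}
\]
We need three consequences.
\begin{itemize}
    \item[(F1)] If $k(x)\ge 2$, then $\Ann(x)$ contains a null matrix.
    \item[(F2)] If $k(x)=4$, then $\PP(\Ann(x))$ contains a projective curve of null matrices. So every hyperplane of $\Ann(x)$ contains a null matrix.
    \item[(F3)] If $k(x)=3$, then every 2-dimensional subspace of $\Ann(x)$ contains some $y\ne 0$ with $k(y)\ge 4$.
\end{itemize}
The first two can be read from the table. For (F3), note that
\[(c_1a+c_2e_{22}+c_3e_{31})^2=\diag(c_1c_3,\ c_2^2,\ c_1c_3),\]
\[(c_1a+c_2g+c_3(e_{12}-e_{23}))^2=c_2^2I+(2c_1c_2-c_3^2)a.\]
In each case, one homogeneous quadratic equation makes $y^2$ scalar. A nonzero $y\in\Ann(x)$ is not scalar, and a nonscalar matrix with scalar square has $k\ge 4$.

The main step is the next lemma, which we prove in Section \ref{sec-null}.

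\begin{lemma}
\label{null}
Every null matrix $x$ has $d(x)\le 1$, and hence $|S_i(x)|\ge 12$ for all $i$.
\end{lemma}

\begin{lemma}
\label{sym-normal}
Every $x\ne 0$ has $d(x)\le 1$.
\end{lemma}
\begin{proof}
Suppose $Q=N_{ij}(x)$ has dimension $d(x)\ge 2$. By Lemma \ref{null}, $k(x)\le 4$.
We exclude each value of $(k(x),d(x))$ by showing that the left side of Eq.~\ref{budget} is too large.

For $(4,4)$, it is at least $5+13$, by (F2) and Corollary \ref{bounds}(c).
For $(4,3)$, $(3,3)$ and $(2,2)$, the space $Q$ contains a null matrix, so it is at least $6+12$.

Only $(4,2)$ and $(3,2)$ remain. Corollary \ref{bounds}(a) now shows that all supports of nonzero matrices have size at least $8$.
So $|S_j(Q)|\ge 9$ by Corollary \ref{bounds}(c), and $(4,2)$ gives at least $9+9$.

Consequently, every $y\ne0$ with $k(y)\ge 4$ has $d(y)\le 1$ and supports of size at least $11$.
By (F3), the case $(3,2)$ gives at least $8+11$.
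\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sym}]
The pairs with $k(x)\ge 3$ and $x\circ y=0$ form a closed subvariety of $\PP(V)\times\PP(V)$.
The conjugates of $h$ form a 6-dimensional subset of $\PP(V)$, so this subvariety has dimension at least $8$.
By Lemma \ref{hopf}, one such pair has $S_1(x)\cap S_2(y)=\emptyset$.
Since $k(y)\ge 1$, Lemma \ref{sym-normal} and Corollary \ref{bounds}(a) give $r\ge 10+8$, contradicting $r\le 17$.
\end{proof}

\subsubsection{Null matrices}
\label{sec-null}
Every null matrix is conjugate to $a$. Write the elements of $\Ann(a)$ as
\[x=\M{\lambda&\eta&\xi\\0&\mu&\zeta\\0&0&-\lambda},\]
and let $H\subset\Ann(a)$ be the 4-dimensional subspace $\xi=0$. For $x,x',x''\in\Ann(a)$,
\begin{equation}
\label{product}
x\circ x'=\M{2\lambda\lambda'&(\lambda+\mu)\eta'+(\lambda'+\mu')\eta&\eta\zeta'+\eta'\zeta\\
0&2\mu\mu'&(\mu-\lambda)\zeta'+(\mu'-\lambda')\zeta\\
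0&0&2\lambda\lambda'},
\qquad T(x,x',x'')=2\mu\mu'\mu''.
\end{equation}

\begin{lemma}
\label{small}
Let $P,Q\subseteq H$ be nonzero subspaces, and let $s=\dim P+\dim Q$.
Then $R(P,Q)\ge s-3$. If $s\ge 7$, then $R(P,Q)\ge s-2$.
\end{lemma}
\begin{proof}
By Eq.~\ref{product}, a nonzero $x\in H$ has $\dim(H\cap\Ann(x))\le 2$, and equality requires $x\in\ang{e_{12},e_{23}}$.
Since $e_{12}\circ e_{23}\ne 0$, it follows that $P\circ Q\ne 0$ whenever $s\ge 4$.
Applying (S1) to the larger space and using induction gives $R(P,Q)\ge s-3$.

Let $s=7$, say $P=H$ and $\dim Q=3$. No nonzero element of $H$ annihilates $Q$, so the linear forms on $H$ in any decomposition span $H^*$.
If there were only four, each vector of the dual basis would annihilate a 2-dimensional subspace of $Q$.
All four vectors would then lie in $\ang{e_{12},e_{23}}$, which is impossible.
So $R(P,Q)\ge 5$. The case $s=8$ follows by (S1).
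\end{proof}

\begin{lemma}
\label{meet}
$a\notin N_{ij}(a)$ for all $i\ne j$.
\end{lemma}
\begin{proof}
Suppose $S_1(a)$ and $S_2(a)$ are disjoint, and let $S_0$ be the set of all other terms. Write
\[N_{21}(a)=\ang{a}\oplus P,\qquad N_{12}(a)=\ang{a}\oplus Q,\qquad N=N_{13}(a)\cap N_{23}(a),\]
with $P,Q\subseteq H$, and put $s=\dim P+\dim Q$.
Since $\dim N_{13}(a)+\dim N_{23}(a)\le 5+\dim N$, Lemma \ref{support} gives
\begin{equation}
\label{two}
|S_1(a)|+|S_2(a)|\ge 21-s-\dim N.
\end{equation}
We therefore have a contradiction whenever $|S_0|\ge s-3+\dim N$.
The terms in $S_0$ decompose $T$ on $P\times Q\times V$, and $S_3(N)\subseteq S_0$. This settles three cases.
\begin{itemize}
    \item If $s\ge 7$, apply (S2) to the subspace $\mu=0$ of $N$, as Eq.~\ref{product} permits. With Lemma \ref{small}, this gives $|S_0|\ge (s-2)+(\dim N-1)$.
    \item If $s\le 6$ and $N\ne 0$, then $|S_0|\ge \dim N+3$ by Corollary \ref{bounds}(a) and (c).
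    \item If $N=0$, then $|S_0|\ge s-3$ holds trivially for $s\le 3$, and by Lemma \ref{small} when $P$ and $Q$ are both nonzero.
\end{itemize}

Up to swapping the first two arguments, the remaining case is $N=0$, $P=0$, $Q=H$.
Then Eq.~\ref{two} forces $S_0=\emptyset$ and equality in Lemma \ref{support} for $S_2(a)$.
In particular, $S_2(\Ann(a))=S_2(a)$.
Since $e_{12}\circ h=a\circ e_{32}$ and $e_{23}\circ h=-a\circ e_{21}$, the equality case provides $y,y'\in\Ann(a)$ with
\[D_2(e_{12})\A_1(h)=D_2(a)\A_1(y+e_{32}),\qquad D_2(e_{23})\A_1(h)=D_2(a)\A_1(y'-e_{21}).\]

Multiply the first equation by $D_2(e_{23})$ and the second by $D_2(e_{12})$. The left sides become equal.
Cancelling $D_2(a)$, which is invertible on $S_2(a)$, and applying $W$ gives
\[e_{23}\circ(y+e_{32})=e_{12}\circ(y'-e_{21}).\]
The $(2,2)$ entries of the two sides are $1$ and $-1$, a contradiction.
\end{proof}

We will also use the following products, valid for $x\in\Ann(a)$:
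\begin{align}
x\circ e_{22}&=2\mu e_{22}+\eta e_{12}+\zeta e_{23},&
x\circ e_{31}&=\eta e_{32}+\zeta e_{21}+\xi(e_{11}+e_{33}),\label{with-h}\\
x\circ g&=2\lambda h-2\mu e_{22}+2\xi a,&
x\circ(e_{12}-e_{23})&=(\lambda+\mu)e_{12}+(\lambda-\mu)e_{23}+(\zeta-\eta)a.\label{with-n}
\end{align}

Conjugation by an invertible upper triangular matrix preserves $\ang{a}$. So does reflection in the antidiagonal, which is a symmetry of $T$ that swaps $e_{12}$ and $e_{23}$.
By these operations and scaling, any $x\in\Ann(a)\setminus\ang{a}$ with $\mu=0$ can be brought to
\begin{itemize}
    \item $h$, if $\lambda\ne 0$;
    \item $n$, if $\lambda=0$ and $\eta\zeta\ne 0$;
    \item $e_{12}$, if $\lambda=\eta\zeta=0$, which is the case where $x$ is null.
\end{itemize}

\begin{lemma}
\label{faithful}
If $Q\subseteq\Ann(a)$, $a\notin Q$ and $\dim Q\ge 3$, then $\Ann(Q)=\ang{a}$.
\end{lemma}
\begin{proof}
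The subspace $\mu=0$ of $Q$ has dimension at least 2 and does not contain $a$.
So it is not contained in $\ang{a,e_{12}}\cup\ang{a,e_{23}}$, and we may assume that it contains $q=h$ or $q=n$.
For $y\in\Ann(q)\setminus\ang{a}$, Eq.~\ref{with-h} or Eq.~\ref{with-n} shows that $x\circ y=0$ imposes at least three independent conditions on $x\in\Ann(a)$.
Hence $y$ cannot annihilate $Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{null}]
We may assume that $a$ maximizes $d$ among null matrices, and that $Q=N_{12}(a)$ has dimension $d=d(a)$.
Suppose $d\ge 2$. By Lemma \ref{meet}, $a\notin Q$, so $d\le 4$.
Put $S=S_2(Q)$. Since $|S_1(a)|\ge 14-2d$, Eq.~\ref{budget} gives $|S|\le 2d+3$.

Let $q\in Q$ be nonzero. Let $b+1$ be the larger of the dimensions of $N_{21}(q)$ and $N_{23}(q)$.
The first of these spaces contains $a$, so $0\le b\le d(q)-1$.
In the larger space, choose a $b$-dimensional subspace $B$ that does not contain $a$.
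The terms in $S\setminus S_2(q)$ decompose the product on $Q\times B$. Together with Lemma \ref{support}, this gives
\begin{equation}
\label{master}
2d+3\ge |S|\ge 7+k(q)-2b+R(Q,B).
\end{equation}
Since $Q\circ a=0$, the rank $R(Q,B)$ depends only on the image of $B$ in $\Ann(q)/\ang{a}$.

\medskip\noindent
\textit{Case 1: $Q$ contains no nonzero strictly upper triangular matrix.}
Then $d=2$, and we may assume $Q=\ang{h,x}$, where $x$ has $\lambda=0$ and $\mu=1$.
For $q=h$, Eq.~\ref{master} forces $b=2$ and $R(Q,B)\le 1$.
So the two products in Eq.~\ref{with-h} are linearly dependent, which means $x=e_{22}$.

A generic $q\in Q$ has $S_2(q)=S$ and $\Ann(q)=\ang{a,e_{31}}$.
Since $|S|\le 7$, Lemma \ref{support} gives $|S|=7$ and $N_{21}(q)=\ang{a,e_{31}}$.
Thus the seven forms $\alpha_{1,t}$ with $t\in S$ are independent and vanish on $e_{31}$.
It also follows that $S_1(a)$ is the complement of $S$ and has size $10$, so $\dim N_{13}(a)=2$.

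We have $S_3(N_{13}(a))\subseteq S$, and $S$ is disjoint from $S_1(e_{31})$. Therefore
\[N_{13}(a)\subseteq\Ann(a)\cap\Ann(e_{31})=\ang{h,e_{22}}.\]
Equality holds by dimension, so $S_3(e_{22})\subseteq S$.
Now $T(\cdot,h,e_{22})=0$, and the independence of the seven forms shows that $S_2(h)$ and $S_3(e_{22})$ are disjoint subsets of $S$.
Their sizes are at least $6$ and $5$, a contradiction.

\medskip\noindent
\textit{Case 2: $Q$ contains a nonzero strictly upper triangular matrix, but no null matrix.}
Every 2-dimensional space of strictly upper triangular matrices contains a null matrix.
So we may assume that the kernel of $(\lambda,\mu)$ on $Q$ is $\ang{n}$, and $d\le 3$.

Take $q=n$, so that $b\le 2$.
Modulo $a$, Eq.~\ref{with-n} defines an injective linear map on the tensor product of the $(\lambda,\mu)$-plane with $\Ann(n)/\ang{a}$.
Hence $R(Q,B)\ge (d-1)b$, and
\[|S|\ge 10-(3-d)b\ge 2d+4,\]
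contradicting Eq.~\ref{master}.

\medskip\noindent
\textit{Case 3: $Q$ contains a null matrix.}
We may assume that it is $q=e_{12}$. By maximality of $d$, we have $b\le d-1$. Eq.~\ref{master} becomes
\[R(Q,B)\le 2b+2d-9.\]
For $d=2$ the right side is negative.
For $d=3$ we get $b=2$ and $R(Q,B)\le 1$, so a nonzero element of $B$ annihilates $Q$. This contradicts Lemma \ref{faithful}.

Let $d=4$, so that $R(Q,B)\le 2b-1$ and $b\le 3$.
Here $Q$ is a complement of $\ang{a}$ in $\Ann(a)$.
Conjugating by suitable matrices $I+c_1e_{12}$ and $I+c_2a$, which fix $e_{12}$ and $a$, we arrange that
\[Q=\ang{e_{12},\ h,\ e_{23},\ p},\qquad p=e_{22}+ca.\]
Working modulo $a$, we may take $B\subseteq\ang{e_{12},e_{32},e_{33},g}$. The products are
\[
\begin{array}{c|cccc}
\circ&e_{12}&e_{32}&e_{33}&g\\\hline
h&e_{12}&-e_{32}&-2e_{33}&2h\\
e_{23}&a&e_{22}+e_{33}&e_{23}&0\\
p&e_{12}&e_{32}+ce_{12}&ca&-2e_{22}+2ca
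\end{array}
\]

The seven nonzero entries in the first two rows are independent.
So $L=h\circ B+e_{23}\circ B$ has dimension $2b$ if $g\notin B$, and $2b-1$ if $g\in B$.
We conclude that $g\in B$, $\ang{Q\circ B}=L$, and $R(Q,B)=\dim L$. Since
\begin{equation}
\label{last}
p\circ g=-h\circ e_{33}-2e_{23}\circ(e_{32}-ce_{12})
\end{equation}
lies in $L$, the same independence gives $B=\ang{g,\ e_{33},\ e_{32}-ce_{12}}$.
Then $a\notin L$, whereas $ca=p\circ e_{33}\in L$. So $c=0$.

Take a decomposition $x\circ y=\sum_t\phi_t(x)\psi_t(y)M_t$ on $Q\times B$ of length $\dim L$.
The matrices $M_t$ are independent, so every linear relation among products holds term by term.
Choose $t$ with $\phi_t(h)\psi_t(e_{33})\ne 0$.
From $p\circ e_{33}=0$ we get $\phi_t(p)=0$, and then from $(h+p)\circ e_{32}=0$ we get $\psi_t(e_{32})=0$.
Eq.~\ref{last} now gives $\phi_t(h)\psi_t(e_{33})=0$, a contradiction.
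\end{proof}

\end{document}
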